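\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\<{\langle}
\def\>{\rangle}
\def\p{\partial}
\def\n{\nabla}
\def\S{\Sigma}
\def\div{\operatorname{div}}
\def\tr{\operatorname{tr}}
\def\Ric{\operatorname{Ric}}
\def\ch{\mathbb{CH}}
\def\cp{\mathbb{CP}}

\begin{document}

\title[A Heintze-Karcher-Ros inequality on K\"ahler manifolds]{A sharp Heintze-Karcher-Ros inequality on K\"ahler manifolds with a negative Ricci lower bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sharp Heintze-Karcher-Ros type inequality for compact K\"ahler manifolds with boundary, with the complex hyperbolic space as the model. Only the Ricci curvature and the mean curvature of the boundary are involved. The inequality holds in the whole range of mean curvatures in which the Riemannian inequality gives a finite bound, and equality characterizes complex hyperbolic balls. By the same method, we obtain a rigidity theorem for Serrin's overdetermined problem on such manifolds.
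\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a compact connected Riemannian manifold of dimension $N$ with smooth nonempty boundary $\S$. Denote by $\nu$ the outward unit normal and by $H$ the trace of the second fundamental form $h(X,X')=\<\n_X\nu,X'\>$. A fundamental theorem of Heintze-Karcher \cite{HK} says that if $\Ric\ge-(N-1)a^2g$ with $a>0$, then
\begin{equation}\label{classical}
|M|\le\int_\S\int_0^\infty\Big(\cosh at-\frac{H}{(N-1)a}\sinh at\Big)_+^{N-1}dt\,dA.
\end{equation}
The right hand side is finite precisely when $H\ge(N-1)a$ on $\S$, and equality holds for real hyperbolic balls. For $\Ric\ge0$ and $H>0$, the corresponding inequality is $|M|\le\frac{N-1}{N}\int_\S H^{-1}dA$. Ros \cite{Ro} derived it from Reilly's formula \cite{Re} and used it to prove Alexandrov type theorems. For weighted versions we refer to \cite{Br,QX}.

From now on, $M$ is K\"ahler, with complex structure $J$ and complex dimension $n\ge2$, and
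\begin{equation}\label{ric}
\Ric\ge-2(n+1)g.
\end{equation}
Then \eqref{classical} gives a finite bound exactly when
\begin{equation}\label{range}
H\ge H_*:=\sqrt{(2n-1)(2n+2)}\quad\hbox{on }\S.
\end{equation}
Note that $2n<H_*<2n+\frac12$. Since real hyperbolic balls are not K\"ahler, one expects a better bound. The natural model is the complex hyperbolic space $\ch^n$ of holomorphic sectional curvature $-4$, which attains equality in \eqref{ric}.

It is a long-standing problem to decide which comparison theorems with complex space forms hold under a Ricci bound alone. Li-Wang \cite{LW} proved Laplacian and volume comparison under a bound on the bisectional curvature. This was relaxed by Ni-Zheng \cite{NZ} to bounds on the holomorphic sectional curvature and the orthogonal Ricci curvature, and Ge-Zhang \cite{GZ} recently estimated the volume of balls using the holomorphic sectional curvature only. Under a Ricci bound, Liu \cite{Liu} showed that the pointwise Laplacian comparison is false, although volume comparison holds for sufficiently small balls of an analytic metric. Under \eqref{ric}, Munteanu \cite{Mu} obtained the sharp upper bound for the bottom of the spectrum, see also \cite{MW}.

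For manifolds with boundary, the comparison theorems in \cite{Ge,LiW} require stronger curvature assumptions than \eqref{ric}. The result closest to ours is the following one, in which $H$ is replaced by the Hermitian mean curvature $H_b=H-h(J\nu,J\nu)$.

\begin{theorem}[X. Wang \cite{Wa}]
Let $M$ be a compact K\"ahler manifold with boundary $\S$ and $H_b>0$. Then $|M|\le\frac{n-1}{n}\int_\S H_b^{-1}dA$.
\end{theorem}

A lower bound for $H$ gives no control of $H_b$. To our knowledge, the sharp K\"ahler form of \eqref{classical} has not been known. In this paper we determine it.

A geodesic ball $B_R\subset\ch^n$ satisfies
\begin{equation}\label{ball}
H=(2n-1)\coth R+\tanh R,\qquad \frac{|B_R|}{|\p B_R|}=\frac{\tanh R}{2n}.
\end{equation}
For $H>2n$ we therefore put
\begin{equation}\label{tau}
\tau(H)=\frac12\Big(H-\sqrt{H^2-4(2n-1)}\Big)\in(0,1),
\end{equation}
so that $\tau(H)=\tanh R$ on $\p B_R$. Our main result reads as follows.

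\begin{theorem}\label{main}
Let $M$ be a compact connected K\"ahler manifold of complex dimension $n\ge2$ with smooth nonempty boundary $\S$. Assume \eqref{ric} and \eqref{range}. Then
\begin{equation}\label{HKR}
|M|\le\frac1{2n}\int_\S\tau(H)\,dA.
\end{equation}
Equality holds if and only if $M$ is holomorphically isometric to a closed geodesic ball in $\ch^n$.
\end{theorem}

In particular, if $H\ge(2n-1)\coth R+\tanh R\ge H_*$, then
$$\frac{|M|}{|\S|}\le\frac{|B_R|}{|\p B_R|}.$$
No convexity or pseudoconvexity of $\S$ is assumed, and $\S$ may be disconnected a priori.

Inequality \eqref{HKR} makes sense for all $H>2n$. Below $H_*$, where \eqref{classical} gives no information, we can prove it under one more hypothesis. For a unit vector $X$, write $K(X)$ for the holomorphic sectional curvature and $\Ric^\perp(X)=\Ric(X,X)-K(X)$.

\begin{theorem}\label{below}
The conclusions of Theorem \ref{main} remain true if \eqref{range} is replaced by $H>2n$ together with one of the following conditions.
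\begin{itemize}
\item[(i)] The inradius of $M$ is at most $t_n:=\frac{2n-1}{H_*}\operatorname{artanh}\frac{2n}{H_*}$.
\item[(ii)] $n\ge3$, $K\ge-4$ and $\Ric^\perp\ge-2(n-1)$.
\end{itemize}
\end{theorem}

\begin{remark}
We have not decided whether \eqref{ric} and $H>2n$ alone imply \eqref{HKR}. On the other hand, the analog of \eqref{HKR} for $\Ric\ge2(n+1)g$ and the model $\cp^n$ is false in general, see Appendix \ref{app}.
\end{remark}

The argument of Heintze-Karcher cannot give Theorem \ref{main}, because the Jacobian comparison along individual normal geodesics already fails in $\ch^n$, see Appendix \ref{app}. Following Reilly and Ros, we work instead with the solution of a Dirichlet problem. We split its Hessian into a $J$-invariant and a $J$-anti-invariant part. The divergence formulas for these two parts are known. The first underlies Wang's formula \cite{Wa}, identities of this kind appear in \cite{Mu}, and both are combined in \cite{VC} for positive Ricci curvature.

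Our proof rests on two choices of weights. The first makes all terms linear in the Hessian cancel, and at the same time removes $h(J\nu,J\nu)$ from the boundary term. The second is built from a $P$-function in the spirit of Weinberger \cite{We}, and allows us to treat non-constant $H$. No maximum principle for the $P$-function is needed.

The first weight also gives the following result on Serrin's overdetermined problem, which has no restriction on $H$. It is a K\"ahler counterpart of a Euclidean identity in \cite{MP}.

\begin{theorem}\label{serrin}
Let $M$ be a compact connected K\"ahler manifold of complex dimension $n\ge2$ with smooth nonempty boundary $\S$, satisfying \eqref{ric}. Assume that for some constant $c$ the problem
\begin{equation}\label{overd}
\begin{cases}
\Delta u=2n,&\hbox{in }M,\\
u=0,\quad\p_\nu u=c,&\hbox{on }\S
\end{cases}
\end{equation}
has a solution. Then
\begin{equation}\label{total}
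\int_\S H\,dA\le\frac{2n-1}{2n}\frac{|\S|^2}{|M|}+2n|M|.
\end{equation}
Equality holds if and only if $M$ is holomorphically isometric to a closed geodesic ball in $\ch^n$.
\end{theorem}

The paper is structured as follows. In Section 2, we introduce the Dirichlet problem and estimate the gradient of its solution on $\S$. In Section 3, we establish the divergence identity and study the case when its right hand side vanishes. Section 4 contains the proofs of Theorems \ref{main} and \ref{below}, and Section 5 that of Theorem \ref{serrin}.

\section{Dirichlet problem and boundary gradient estimate}

Throughout Sections 2--5, $M$ satisfies \eqref{ric} and $u\in C^\infty(M)$ is the unique solution of
\begin{equation}\label{bvp}
\begin{cases}
\Delta u=2n,&\hbox{in }M,\\
u=0,&\hbox{on }\S.
\end{cases}
\end{equation}
By the strong maximum principle and Hopf's lemma, $u<0$ in the interior and $u_\nu:=\p_\nu u>0$ on $\S$. The divergence theorem gives
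\begin{equation}\label{flux}
\int_\S u_\nu\,dA=2n|M|.
\end{equation}

Let $d$ be the distance to $\S$. Along a unit speed geodesic $\gamma$ which starts on $\S$ and minimizes the distance to $\S$, put
$$\mathcal S_t=-\n^2d|_{\gamma(t)},\qquad H_t=\tr\mathcal S_t=-\Delta d(\gamma(t))$$
before the cut point. Then $H_0=H$, and the Riccati equation
\begin{equation}\label{riccati}
\mathcal S_t'=\mathcal S_t^2+R(\cdot,\gamma')\gamma'
\end{equation}
holds. We use the standard facts that $d$ is locally semiconcave in the interior and smooth outside the cut locus, which is a closed null set. Hence a continuous upper bound for $\Delta d$ outside the cut locus holds in the sense of distributions, see e.g. \cite{Ka}.

\begin{prop}\label{barrier}
Let $D$ be at least the inradius of $M$, and let $m\in C^0([0,D])$. If $H_t\ge m(t)$ along all such geodesics, then
$$u_\nu\le2n\int_0^De^{-\int_0^sm}\,ds\quad\hbox{on }\S.$$
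\end{prop}

\begin{proof}
Define $\varphi$ by $\varphi(0)=0$ and
$$\varphi'(t)=2n\int_t^De^{-\int_t^sm}\,ds.$$
Then $\varphi'\ge0$ and $\varphi''-m\varphi'=-2n$. It follows that $\Delta\varphi(d)\le-2n$ in the sense of distributions. Thus $u+\varphi(d)$ is continuous, superharmonic and zero on $\S$, so it is non-negative. Differentiating along the inward normal, we get $u_\nu\le\varphi'(0)$.
\end{proof}

\begin{prop}\label{gradient}
Under the assumptions of Theorem \ref{main} or Theorem \ref{below},
\begin{equation}\label{gradbd}
u_\nu\le2n-2\quad\hbox{on }\S.
\end{equation}
\end{prop}

\begin{proof}
Taking the trace in \eqref{riccati} and using \eqref{ric}, we have
\begin{equation}\label{riccati2}
H_t'\ge\frac{H_t^2-H_*^2}{2n-1}.
\end{equation}

\noindent{\bf Case 1.} $H\ge H_*$. By \eqref{riccati2}, $H_t\ge H_*$. Proposition \ref{barrier} gives $u_\nu\le2n/H_*<1$.

\smallskip
\noindent{\bf Case 2.} $H>2n$ and (i) holds. The function
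$$m(t)=H_*\tanh\frac{H_*(t_n-t)}{2n-1}$$
satisfies \eqref{riccati2} with equality, and $m(0)=2n$. Hence $H_t\ge m(t)$. Since $m$ is concave on $[0,t_n]$ and $m(t_n)=0$, we have $m(t)\ge2n(1-t/t_n)$. Therefore $\int_0^sm\ge ns$ for $s\le t_n$. Proposition \ref{barrier} with $D=t_n$ gives $u_\nu\le2$.

\smallskip
\noindent{\bf Case 3.} $H>2n$ and (ii) holds. Write $H_t=\kappa+(2n-2)\ell$, where $\kappa=\<\mathcal S_tJ\gamma',J\gamma'\>$. As $J\gamma'$ is parallel, \eqref{riccati} yields
$$\kappa'\ge\kappa^2-4\ge4(\kappa-2),\qquad \ell'\ge\ell^2-1\ge2(\ell-1).$$
If $\kappa(0)\ge2$, then
$$H_t-2n\ge(\kappa(0)-2)e^{4t}+(2n-2)(\ell(0)-1)e^{2t}\ge(H-2n)e^{2t}>0.$$
If $\kappa(0)<2$, then $\ell(0)>1$. In this case $\ell\ge\ell(0)$ and $\kappa\ge\min\{\kappa(0),-2\}$, so that $H_t\ge\min\{H,2n-4\}$. In both situations $H_t\ge2n-4$. Proposition \ref{barrier} gives $u_\nu\le\frac n{n-2}\le3$, and $3\le2n-2$ since $n\ge3$.
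\end{proof}

Assumptions \eqref{range}, (i) and (ii) will be used only through $H>2n$ and \eqref{gradbd}.

\section{A divergence identity on K\"ahler manifolds}

We identify symmetric $2$-tensors with self-adjoint endomorphisms, and use the Hilbert-Schmidt norm. Let
$$Y=\n u,\qquad w=|Y|^2,\qquad v=e^{2u}\in(0,1],\qquad S=\n^2u.$$
Decompose $S=S^++S^-$, where
$$S^+=\tfrac12(S-JSJ),\qquad S^-=\tfrac12(S+JSJ).$$
The two parts are symmetric and orthogonal to each other. $S^+$ commutes with $J$ and has trace $2n$, while $S^-$ anticommutes with $J$. We set
\begin{equation}\label{AB}
A=S^+-g,\qquad B=S^-+Y\otimes Y-JY\otimes JY.
\end{equation}
On $B_R\subset\ch^n$ the solution of \eqref{bvp} is $u=\log(\cosh r/\cosh R)$, where $r$ is the distance to the center, and both $A$ and $B$ vanish. Finally, put
$$\mathcal R=\Ric(Y,Y)+2(n+1)w,$$
which is non-negative by \eqref{ric}.

\begin{prop}\label{divAB}
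We have
\begin{align}
\div(AY)&=|A|^2,\label{divA}\\
\div(BY)&=|B|^2+2A(Y,Y)-2B(Y,Y)+\mathcal R.\label{divB}
\end{align}
\end{prop}

\begin{proof}
Every vector field $X$ satisfies
$$\div(\n_XX)=\tr\big((\n X)^2\big)+\Ric(X,X)+X(\div X).$$
We apply this to $Y$ and to $JY$. Since $\n J=0$, we have $\n(JY)=JS$ and $\div(JY)=\tr(JS)=0$. Moreover, $\div Y$ is constant and $\Ric$ is $J$-invariant. Hence
\begin{align*}
\div(SY)&=|S^+|^2+|S^-|^2+\Ric(Y,Y),\\
\div(JSJY)&=|S^-|^2-|S^+|^2+\Ric(Y,Y).
\end{align*}
Taking the difference and the sum, we get
$$\div(S^+Y)=|S^+|^2,\qquad\div(S^-Y)=|S^-|^2+\Ric(Y,Y).$$
As $|A|^2=|S^+|^2-2n$ and $\div Y=2n$, \eqref{divA} follows.

For \eqref{divB}, note that $BY=S^-Y+wY$ and $S^-(JY,JY)=-S^-(Y,Y)$. Thus
\begin{align*}
|B|^2&=|S^-|^2+4S^-(Y,Y)+2w^2,\\
\div(wY)&=2S^+(Y,Y)+2S^-(Y,Y)+2nw.
\end{align*}
It follows that
$$\div(BY)=|B|^2-2\big(S^-(Y,Y)+w^2\big)+2S^+(Y,Y)+2nw+\Ric(Y,Y).$$
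Substituting $S^-(Y,Y)+w^2=B(Y,Y)$ and $S^+(Y,Y)=A(Y,Y)+w$, we obtain \eqref{divB}.
\end{proof}

Next we introduce the vector field
\begin{equation}\label{W}
W=(2-v)AY+vBY.
\end{equation}

\begin{prop}\label{divW}
$W$ satisfies
\begin{align}
\div W&=(2-v)|A|^2+v|B|^2+v\mathcal R&&\hbox{in }M,\label{Wint}\\
\<W,\nu\>&=u_\nu\big(u_\nu^2-Hu_\nu+2n-1\big)&&\hbox{on }\S.\label{Wbd}
\end{align}
\end{prop}

\begin{proof}
Since $\n v=2vY$, the derivatives of the weights in \eqref{W} contribute $-2vA(Y,Y)+2vB(Y,Y)$ to $\div W$. This cancels the linear terms in $v\div(BY)$, and \eqref{Wint} follows from Proposition \ref{divAB}.

By \eqref{AB},
\begin{equation}\label{Z}
Z:=AY+BY=SY-(1-w)Y.
\end{equation}
On $\S$ we have $v=1$, so $W=Z$. There $Y=u_\nu\nu$ and $S(\nu,\nu)=2n-Hu_\nu$. This gives \eqref{Wbd}.
\end{proof}

\begin{prop}\label{rigid}
If $A=B=0$ in $M$, then $M$ is holomorphically isometric to a closed geodesic ball in $\ch^n$.
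\end{prop}

\begin{proof}
The assumption means that
\begin{equation}\label{hess}
\n_XY=X+\<JY,X\>JY-\<Y,X\>Y\quad\hbox{for all }X.
\end{equation}
Let $p$ be a minimum point of $u$. It is an interior point and $Y(p)=0$. Define $R>0$ by $\log\cosh R=-u(p)$.

Along a unit speed geodesic $\gamma(t)=\exp_p(te)$, \eqref{hess} is an ODE for $Y$ with zero initial value. By uniqueness,
\begin{equation}\label{radial}
Y(\gamma(t))=\tanh t\,\gamma'(t),\qquad u(\gamma(t))=u(p)+\log\cosh t.
\end{equation}
Since $\S=\{u=0\}$, the geodesic exists on $[0,R]$ and meets $\S$ exactly at $t=R$. By \eqref{radial}, the point $\gamma(t)$ determines $t$ and, for $t>0$, also $\gamma'(t)$. Hence $\exp_p$ is injective on the closed ball of radius $R$.

Let $\xi$ be the Jacobi field along $\gamma$ with $\xi(0)=0$ and $\xi'(0)=e'\perp e$. It comes from a variation through unit speed geodesics issuing from $p$. Therefore \eqref{hess} and \eqref{radial} give
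$$\xi'=\coth t\,\n_\xi Y=\coth t\,\xi+\tanh t\,\<\xi,J\gamma'\>J\gamma'.$$
As $J\gamma'$ is parallel, $\xi=\sinh t\cosh t\,J\gamma'$ if $e'=Je$. If $e'\perp Je$, then $\xi$ is $\sinh t$ times the parallel transport of $e'$. These are the Jacobi fields of $\ch^n$.

Consequently, a unitary identification of the tangent spaces at the centers induces an injective local isometry from $\bar B_R\subset\ch^n$ to $M$, which maps $\p B_R$ into $\S$. Its image is open and closed, so it is all of $M$. The map is complex linear at the center and both complex structures are parallel. Hence it is holomorphic.
\end{proof}

\section{Heintze-Karcher-Ros inequality}

We define the $P$-function and the second weight by
\begin{equation}\label{PF}
P=e^{2u}\big(1-|\n u|^2\big),\qquad F=\frac1{2n-2+\max\{P,0\}}.
\end{equation}
The function $F$ is Lipschitz and $0<F\le\frac12$. In view of \eqref{Z},
\begin{equation}\label{gradP}
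\n P=2v(1-w)Y-2vSY=-2vZ.
\end{equation}

\begin{prop}\label{interior}
Almost everywhere in $M$,
$$\div(FW)\ge F\Big(\frac12|A|^2+v|B|^2+v\mathcal R\Big).$$
\end{prop}

\begin{proof}
Almost everywhere on $\{P\le0\}$ we have $\n F=0$. There the assertion follows from \eqref{Wint} and $v\le1$.

On $\{P>0\}$ we have $w<1$, and $\n F=2F^2vZ$ by \eqref{gradP}. Writing $W=vZ+2(1-v)AY$, we get
$$\<\n F,W\>=2F^2\Big(\big|vZ+(1-v)AY\big|^2-(1-v)^2|AY|^2\Big)\ge-2F^2|AY|^2.$$
Since $A$ commutes with $J$,
$$2|AY|^2=|AY|^2+|AJY|^2\le w|A|^2\le|A|^2.$$
Using $F\le\frac12$, we see that $\<\n F,W\>\ge-\frac12F|A|^2$. We add $F$ times \eqref{Wint} and use $2-v\ge1$ to conclude.
\end{proof}

\begin{prop}\label{boundary}
At a point of $\S$ where $H>2n$ and $u_\nu\le2n-2$, we have
$$F\<W,\nu\>\le\tau(H)-u_\nu.$$
\end{prop}

\begin{proof}
Write $x=u_\nu>0$, $\tau=\tau(H)$ and $\sigma=(2n-1)/\tau$. By \eqref{tau}, $\tau$ and $\sigma$ are the roots of $x^2-Hx+2n-1$, and $\tau<1<2n-1<\sigma$. Thus \eqref{Wbd} becomes $\<W,\nu\>=x(\tau-x)(\sigma-x)$, and
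\begin{equation}\label{defect}
\tau-x-F\<W,\nu\>=F(\tau-x)\big(F^{-1}-x(\sigma-x)\big).
\end{equation}
Note that $P=1-x^2$ on $\S$.

\smallskip
\noindent{\bf Case 1.} $x\le1$. Then $F^{-1}=2n-1-x^2=\sigma\tau-x^2$. The right hand side of \eqref{defect} equals $F\sigma(\tau-x)^2\ge0$.

\smallskip
\noindent{\bf Case 2.} $1<x\le2n-2$. Then $F^{-1}=2n-2$, and
$$x(\sigma-x)-(2n-2)=x(\sigma-2n+1)+(x-1)(2n-2-x)>0.$$
Since $\tau<x$, the right hand side of \eqref{defect} is positive.
\end{proof}

\noindent{\bf Proof of Theorems \ref{main} and \ref{below}.}
In all cases $H>2n$, and \eqref{gradbd} holds by Proposition \ref{gradient}. Hence Proposition \ref{boundary} applies at every point of $\S$. We use the divergence theorem for the Lipschitz vector field $FW$. Together with Proposition \ref{interior} and \eqref{flux}, this yields
\begin{equation}\label{final}
\begin{aligned}
0\le\int_MF\Big(\frac12|A|^2+v|B|^2+v\mathcal R\Big)dV
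&\le\int_\S F\<W,\nu\>\,dA\\
&\le\int_\S\tau(H)\,dA-2n|M|.
\end{aligned}
\end{equation}
This proves \eqref{HKR}.

If equality holds in \eqref{HKR}, then \eqref{final} forces $A=B=0$. By Proposition \ref{rigid}, $M$ is holomorphically isometric to a closed geodesic ball in $\ch^n$. Conversely, such balls attain equality by \eqref{ball}.\qed

\section{Overdetermined problem}

\noindent{\bf Proof of Theorem \ref{serrin}.}
The solution of \eqref{overd} is the solution of \eqref{bvp}. By \eqref{flux}, $c=2n|M|/|\S|$. Integrating \eqref{Wint} and using \eqref{Wbd} with $u_\nu=c$, we get
$$\int_M\Big((2-v)|A|^2+v|B|^2+v\mathcal R\Big)dV=c^2\left(\Big(\frac{2n-1}c+c\Big)|\S|-\int_\S H\,dA\right).$$
The left hand side is non-negative. Inserting the value of $c$ gives \eqref{total}.

Equality in \eqref{total} implies $A=B=0$, and Proposition \ref{rigid} applies. Conversely, on $B_R\subset\ch^n$ problem \eqref{overd} is solvable with $c=\tanh R$, and equality holds by \eqref{ball}.\qed

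\appendix
\section{Two examples}\label{app}

\subsection{Failure of the pointwise comparison}
Fix $R>0$. Consider a hypersurface of $\ch^n$ whose principal curvatures at some point are $\kappa=2\coth2R-y$ in the direction $J\nu$, and $\ell=\coth R+\frac y{2n-2}$ in the remaining directions. For every $y$, its mean curvature at this point equals that of $\p B_R$. The Jacobian of the inward normal exponential map is
$$j(t,y)=\Big(\cosh2t-\frac\kappa2\sinh2t\Big)(\cosh t-\ell\sinh t)^{2n-2}.$$
For $0<t<R$ one computes
$$\p_y\log j(t,y)\big|_{y=0}=\frac{\sinh t\sinh R}{\sinh(R-t)}\left(\frac{\cosh t\cosh R}{\cosh(R-t)}-1\right)>0.$$
So $j(t,y)$ exceeds the model Jacobian $j(t,0)$ for small $y>0$.

\subsection{Positive Ricci curvature}
Let $\cp^k$ have holomorphic sectional curvature $4$, so that $\Ric=2(k+1)g$. A geodesic ball of radius $R$ has $H=(2k-1)\cot R-\tan R$, and the ratio of its volume to its boundary area is $\frac{\tan R}{2k}$. The boundary is minimal when $\tan^2R=2k-1$.

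Scale the metric so that $\Ric=2(n+1)g$, and denote by $\Omega_k$ the ball with minimal boundary. Then
$$4(n+1)\frac{|\Omega_k|^2}{|\p\Omega_k|^2}=\frac{(2k-1)(k+1)}{k^2}=2+\frac1k-\frac1{k^2},$$
which is strictly decreasing for $k\ge2$.

Let $n\ge3$ and $M=\cp^1\times\Omega_{n-1}$, where $\cp^1$ has Gauss curvature $2(n+1)$. Then $M$ is K\"ahler with $\Ric=2(n+1)g$, its boundary is minimal, and
$$\frac{|M|}{|\p M|}=\frac{|\Omega_{n-1}|}{|\p\Omega_{n-1}|}>\frac{|\Omega_n|}{|\p\Omega_n|}.$$
Hence the analog of \eqref{HKR} with the model $\cp^n$ fails.

\end{document}
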